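\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}
\newcommand{\iHom}{\underline{\Hom}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathcal U}
\newcommand{\sq}{\square}
\newcommand{\DS}[1]{D((#1,\Z)_\sq)}
\newcommand{\fr}{\mathfrak}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}
\newtheorem{observation}[theorem]{Observation}

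\title{Solid measures over an arbitrary condensed ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Preface}

Clausen and Scholze proved that the measures $A_\sq[S]=\varprojlim_i A[S_i]$ make a finitely generated commutative ring $A$ into an analytic ring, and that the resulting completion functor has a left adjoint $j_!$ \cite[Theorems 5.8 and 8.1]{Sch}. Their theory of solid modules and their proof of coherent duality rest on this theorem. We find the exact range of its first assertion, by giving a necessary and sufficient condition on an arbitrary associative condensed ring. We make this condition explicit for all discrete rings and for all commutative metrizable rings. For the latter we also determine exactly when $j_!$ exists.

\section{Lecture I: Solid measures}

Rings are associative and unital. For a condensed ring $A$ and a profinite set $S=\varprojlim_i S_i$, put
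\[
A_\sq[S]=\varprojlim_i A[S_i]=\iHom(C(S,\Z),A)\ .
\]
As $C(S,\Z)$ is free, this is a product $A^I$ of copies of $A$. Following \cite[Definition 7.4]{Sch}, $A_\sq$ is \emph{analytic} if
\[
R\iHom_A(A_\sq[S],Y)\to R\iHom_A(A[S],Y)
\]
is an isomorphism whenever $S$ is extremally disconnected and $Y$ is a complex $\ldots\to Y_1\to Y_0\to 0$ of direct sums of modules $A_\sq[T]$, with $T$ extremally disconnected.

\begin{question} For which condensed rings $A$ is $A_\sq$ analytic?
\end{question}

The known cases point in both directions.
\begin{enumerate}
\item[(i)] The answer is positive for finitely generated commutative rings and for $\Z_p$ \cite[Theorem 8.1, Proposition 7.8]{Sch}, and for all profinite rings by Tang \cite{Tang}.
\item[(ii)] It is negative for some discrete rings \cite[footnote to Examples 7.3]{Sch}. Among fields, it is positive for $\mathbb Q$, and infinite generation is an obstruction, cf.~\cite[Remark 1.3]{MA}.\footnote{To my knowledge, the results for fields go back to a MathOverflow answer of Scholze.}
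\end{enumerate}

\begin{warning} The notation $A_\sq$ is also used for the analytic ring attached to a Huber pair $(A,A)$ by a colimit over finitely generated subrings \cite[Lecture IX]{Sch}, \cite{And}. Its free modules are in general not products of copies of $A$. We never use the notation in this sense.
\end{warning}

\begin{definition} A condensed ring $A$ \emph{has integration} if it is solid as a condensed abelian group, and each map $S\to A$ from an extremally disconnected set extends uniquely to a map of left $A$-modules $A_\sq[S]\to A$.
\end{definition}

Discrete rings have integration. A metrizable ring has integration if and only if it is complete and the open left ideals form a neighborhood basis of $0$ (Proposition~\ref{prop:metr}).

For any ring with integration, the modules $A^I$ freely generate a category $\U(A)$ of ultrasolid complexes. Right multiplication makes $A\in\U(A)$ into a right $A$-module $\Delta_A$, the \emph{diagonal}. We call it \emph{pseudocoherent} if it can be built from compact free bimodules, finitely many in each degree (Definition~\ref{def:pc}).

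\begin{theorem}\label{thm:main} Let $A$ be any condensed ring. Then $A_\sq$ is analytic if and only if $A$ has integration and $\Delta_A$ is pseudocoherent.
\end{theorem}

For discrete rings, this is a classical finiteness condition.

\begin{theorem}\label{thm:disc} Let $A$ be a discrete ring, of any cardinality. Then $A_\sq$ is analytic if and only if $A$ is pseudocoherent (i.e.~of type $FP_\infty$) as a module over $A^e=A\otimes^L_\Z A^{\mathrm{op}}$.
\end{theorem}

\begin{example} The theorem applies to finitely generated free associative rings and to Weyl algebras over $\Z$. For a discrete group $G$, it shows that $\Z[G]_\sq$ is analytic exactly when $G$ is of type $FP_\infty$: one passes between resolutions of $\Z$ and bimodule resolutions of $\Z[G]$ by induction along $G\to G\times G$ and by $-\otimes_{\Z[G]}\Z$. Stallings' group \cite{Stallings} thus gives a finitely presented associative ring for which $A_\sq$ is not analytic.
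\end{example}

For commutative topological rings, the condition can be expressed without homological algebra.

\begin{theorem}\label{thm:comm} For a commutative metrizable topological ring $A$, the following are equivalent.
\begin{enumerate}
\item[{\rm (i)}] $A_\sq$ is analytic.
\item[{\rm (ii)}] $A=\varprojlim_n A_n$ for a tower of surjections of discrete rings such that each $A_n\otimes_\Z A_n$ is noetherian.
\item[{\rm (iii)}] $A=\varprojlim_n A_n$ for a tower of surjections of discrete rings such that each $A_n$ receives a flat epimorphism from a finitely generated commutative ring.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:shriek} Let $A$ satisfy the conditions of Theorem~\ref{thm:comm}. The completion functor
\[
j^\ast:\DS A\to D(A_\sq)
\]
has a left adjoint $j_!$ if and only if the residue fields of the open prime ideals of $A$ have bounded transcendence degree over their prime fields. In that case $j_!$ is fully faithful and
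\[
j_!j^\ast M=M\otimes^L_{(A,\Z)_\sq}j_!A\ .
\]
\end{theorem}

\begin{example} The towers need not be adic, and $A$ need not be noetherian. Thus $A_\sq$ is analytic for any countable product of finitely generated commutative rings, and for the ring $\varprojlim_n\Z[x_1,\ldots,x_n]$ of functions on $\varinjlim_n\mathbb A^n$. For the last ring, $j_!$ does not exist. For $\mathbb Q(x)[[t]]$ it does. For $\mathbb Q_p$, $W(\overline{\mathbb F}_p)$ and $\mathcal O_{\mathbb C_p}$, the measures $A_\sq$ are not analytic.
\end{example}

\begin{warning} Without metrizability, the discrete quotients do not decide analyticity. Give $M=\bigoplus_\N\Z$ the coarsest topology making all homomorphisms $M\to\Z$ continuous. It is complete, as $M=\Hom(\Z^\N,\Z)$ by Specker \cite{Specker}. Its compact subsets are finite, as on any infinite subset some homomorphism is unbounded. The square-zero extension $A=\Z\oplus M$ is therefore a limit of finitely generated discrete quotients, but as a condensed ring it is discrete and not noetherian. So $A_\sq$ is not analytic.
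\end{warning}

\begin{remark} Ultrasolid modules were introduced over fields by Marlasca Aparicio \cite{MA}, following a suggestion of Clausen; a version over adic rings is studied by Kim \cite{Kim}. The proof of Theorem~\ref{thm:main} compares them with condensed modules by a variant of the Bieri--Eckmann criterion \cite{BE}. In this way we never compute $R\Hom$ out of $A^I$ directly, which would involve higher derived limits of the kind studied in \cite{BLH}. We do not settle the existence of $j_!$ beyond the commutative metrizable case.
\end{remark}

\section{Lecture II: The diagonal}

This lecture proves Theorems~\ref{thm:main} and~\ref{thm:disc}. Derived categories are stable $\infty$-categories, degrees are homological, and connective means concentrated in degrees $\geq0$. We use the following results of \cite{Sch}.

\begin{enumerate}
\item[(a)] Products of condensed abelian groups are exact, and they distribute over filtered colimits (AB6) (Theorem 2.2).
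\item[(b)] Solid abelian groups are stable under limits and colimits. Their compact projective objects are the products $V=\Z^I$. These generate, and are anti-equivalent to free abelian groups via $V^\vee=\Hom(V,\Z)$. The category $D(\Z_\sq)$ is a full subcategory of the derived category of condensed abelian groups, with a symmetric monoidal left adjoint, and $\Z^I\otimes^L\Z^J=\Z^{I\times J}$ (Theorems 5.8 and 6.2, Corollary 6.1, Proposition 6.3).
\item[(c)] Suppose $A_\sq$ is analytic. Call a module $M$ \emph{complete} if $\Hom_A(A_\sq[S],M)=M(S)$ for all extremally disconnected $S$. Complete modules are stable under limits and colimits and have compact projective generators $A^I$. Their derived category $D(A_\sq)$ is the full subcategory of complexes $Y$ of condensed $A$-modules with $R\Hom_A(A_\sq[S],Y)=Y(S)$ for all such $S$, and these satisfy the same identity for $R\iHom$. If $A$ is commutative, completion is symmetric monoidal (Proposition 7.5).
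\end{enumerate}

Tensor products of solid objects are formed in solid abelian groups unless we indicate otherwise. For a solid ring $R$, we write $\DS R$ for the category of left $R$-modules in $D(\Z_\sq)$; these are the complexes of condensed $R$-modules with solid homology. The letters $V,W$ denote compact projective solid groups, and $A_V=\iHom(V^\vee,A)$. Thus $A_V=A^I$ for $V=\Z^I$, and $A_V=A_\sq[S]$ for $V=\Z_\sq[S]$.

\begin{observation}\label{obs:disc} If $A$ is a solid ring and $M$ a discrete $A$-module, then
\[
\Hom_A(A^I,M)=\Hom(\Z^I,M)=\bigoplus_I M\ .
\]
The second equality follows from (b), and the restriction map in the first is then clearly surjective. Suppose that $\phi:A^I\to M$ vanishes on $\Z^I$, and hence on each factor $A$. Any map $S\to A^I$ factors over a product of maps $\Z_\sq[S]\to A$. The composite $\prod_I\Z_\sq[S]\to M$ is a map from a product of copies of $\Z$ that vanishes on each copy, so it is zero. Thus $\phi=0$.

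In particular, discrete rings have integration. If $A_\sq$ is analytic, all limits of discrete $A$-modules are complete.
\end{observation}

Let $A$ have integration. Each $V$ is a retract of some $\Z_\sq[S]$, so $\Hom_A(A_V,A_W)=\Hom(V,A_W)$. Let $\mathcal P_A$ be the category of the condensed $A$-modules $A_V$. An \emph{ultrasolid $A$-module} is an additive functor $M:\mathcal P_A^{\mathrm{op}}\to\mathrm{Ab}$ such that $V\mapsto M(A_V)$ is represented by a solid abelian group, its underlying group. Limits and colimits are computed on underlying groups, and the $A_V$ are compact projective generators. Let $\U(A)$ be the derived category, and $G:\U(A)\to D(\Z_\sq)$ the underlying complex. The functor $G$ is conservative and $t$-exact, and it preserves limits and colimits. Note that $\U(\Z)=D(\Z_\sq)$.

The symmetric monoidal category $\mathcal P_\Z$ acts on $\mathcal P_A$ by
\[
A_V\odot W=\iHom(W^\vee,A_V)=A_{V\otimes W}\ .
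\]
Extending by colimits gives a right action $\odot$ of $D(\Z_\sq)$ on $\U(A)$.\footnote{See \cite[\S4.8.1]{HA}. As in \cite[Appendix to Lecture II]{Sch}, one first bounds the size of the generators and then takes the union over all bounds.} The right adjoint of $X\mapsto A\odot X$ is $G$. So the internal endomorphism algebra of $A\in\U(A)$ has underlying object $A$, in degree $0$. Its multiplication is the given one. Indeed, if $f:V\to A$ and $g:W\to A$ extend to $\tilde f:A_V\to A$ and $\tilde g:A_W\to A$, then $\tilde g\circ(\tilde f\odot W)$ sends $v\otimes w$ to $\tilde g(f(v)w)=f(v)g(w)$. The same formula shows that the induced left $A$-module structure on $G(A^I)=A^I$ is the usual one.

For a solid ring $C$, let $\U(A,C)$ be the category of right $C$-modules in $\U(A)$. We have just constructed $\Delta_A\in\U(A,A)$. For a map $R\to A$ of solid rings, it yields an adjunction
\[
L_R=\Delta_A\odot_R-:\DS R\rightleftarrows\U(A):G_R\ ,
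\]
where $G_R$ lifts $G$. We have $L_R(M\otimes^LX)=L_R(M)\odot X$. In particular $L_R(R\otimes^LV)=A_V$, with the evident unit map.

\begin{definition}\label{def:pc} A \emph{cell} in $\U(A,C)$ is an object $(A_V\odot C)[k]$ with $k\geq0$. A connective object $N$ is \emph{$n$-pseudocoherent} if it receives a map from a finite extension of cells whose cone lies in degrees $>n$. It is \emph{pseudocoherent} if this holds for all $n$.
\end{definition}

Maps $A_V\odot C\to N$ are the same as maps $V\to GN$, so the cells are shifts of compact projective generators. The usual lifting arguments for complexes of modules, cf.~\cite[Tag 064N]{Stacks}, therefore give:
\begin{enumerate}
\item[(P1)] If $N'\to N\to N''$ is a cofibre sequence of connective objects and $N'$ is $n$-pseudocoherent, then $N$ is $n$-pseudocoherent if and only if $N''$ is.
\item[(P2)] An object $N$ in degrees $\geq n$ is $n$-pseudocoherent if and only if $H_n(N)$ is generated by a single map $V\to H_n(N)$.
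\end{enumerate}
The same definition and facts apply to modules over a connective algebra in $D(A_\sq)$ when $A_\sq$ is commutative and analytic. With $V$ of finite rank, they apply to abstract modules.

Say that a functor \emph{preserves connective products} if it commutes with all products of connective objects. The next lemma is the standard use of (AB6) in the solid theory.

\begin{lemma}\label{lem:prod} Let $B$ have integration and let $F:\U(B)\to D(\Z_\sq)$ preserve colimits. If $F(B)$ is connective and $F(B^J)\to F(B)^J$ is an isomorphism for all sets $J$, then $F$ preserves connective products.
\end{lemma}

\begin{proof} Represent connective objects $M_i$ by complexes of direct sums of modules $B^J$ in degrees $\geq 0$. Each $M_i$ is the filtered union of the subcomplexes $M_{i,\alpha}$ spanned by finitely many of these summands. By (AB6), the map $F(\prod M_i)\to\prod F(M_i)$ is the filtered colimit of the same maps for the families $(M_{i,\alpha_i})_i$. So we may assume that every term of every $M_i$ has the form $B^J$. As $F$ and products preserve connectivity, the map does not change in a given degree if all $M_i$ are stupidly truncated in one large degree. D\'evissage now reduces us to $M_i=B^{J_i}$, where the hypothesis applies.
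\end{proof}

In particular, $X\mapsto A_V\odot X$ and $X\mapsto V\otimes^LX$ preserve connective products.

\begin{proposition}\label{prop:BE} For a connective $N\in\U(A,C)$, the following are equivalent.
\begin{enumerate}
\item[{\rm (i)}] $N$ is pseudocoherent.
\item[{\rm (ii)}] The functor $N\odot_C-:\DS C\to\U(A)$ preserves connective products.
\item[{\rm (iii)}] The map $N\odot_CC^I\to N^I$ is an isomorphism for all sets $I$.
\end{enumerate}
\end{proposition}

\begin{proof} Cells satisfy (ii) by Lemma~\ref{lem:prod}. If $N$ lies in degrees $>n$, then so do both sides of the comparison map in (ii). Hence (i) implies (ii), which implies (iii).

Assume (iii). We claim that $H=H_0(N)$ is generated by a single map. Choose a set of maps $f_i:V\to H$, $i\in I$, that is jointly surjective on underlying groups; by enlarging the sources we may use the same $V$ for all $i$. These define a map
\[
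(f_i)_i:V\to H^I=H_0(N\odot_CC^I)=H_0(H\odot_CC^I)=\varinjlim_{H'}H_0(H'\odot_CC^I)\ ,
\]
where $H'\subset H$ runs over the subobjects generated by finitely many of the $f_i$. As $V$ is compact, the map factors over one term, and hence over $(H')^I$. Then $H'$ contains the image of every $f_i$, so $H'=H$. This proves the claim.

We get a map from a cell to $N$ whose cone lies in degrees $\geq1$. The cone again satisfies (iii), so we can shift it and repeat. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}] Suppose that $A$ has integration. On $A^I$, the counit $L_AG_A\to\mathrm{id}$ is the comparison map $\Delta_A\odot_AA^I\to A^I$. Both $L_A$ and $G_A$ preserve colimits. So by Proposition~\ref{prop:BE}, $G_A$ is fully faithful if and only if $\Delta_A$ is pseudocoherent.

Assume that $G_A$ is fully faithful. Its essential image is stable under cones and colimits, so it contains each complex $Y$ occurring in the definition of analyticity. The functor $L_A$ inverts the unit
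\[
u:A\otimes^L\Z_\sq[S]\to A_\sq[S]\ ,
\]
and hence also $u\otimes^L\Z_\sq[T]$. Thus $R\Hom_A(u\otimes^L\Z_\sq[T],Y)$ is an isomorphism. As $Y$ is solid, this is the value at $T$ of the map $R\iHom_A(A_\sq[S],Y)\to R\iHom_A(A[S],Y)$. So $A_\sq$ is analytic.

Conversely, let $A_\sq$ be analytic. The maps $\Z_\sq[S]\to A_\sq[S]$ form a map of theories of measures. As $\Z$ is discrete, it is a map of analytic rings by \cite[Appendix to Lecture VII]{Sch}, so $A$ is solid. Also $A=A_\sq[\ast]$ is complete, so $A$ has integration. The functor $G_A$ lands in $D(A_\sq)$, since this holds on generators. For $Y\in\U(A)$, we find
\[
R\Hom_{\U(A)}(A_\sq[S],Y)=(GY)(S)=R\Hom_A(A_\sq[S],G_AY)\ .
\]
Hence $G_A$ is fully faithful.
\end{proof}

\begin{corollary}\label{cor:an} Let $A_\sq$ be analytic. Then $\U(A)=D(A_\sq)$, and $L_A$ is the completion functor $j^\ast$, which preserves connective products. For each map $A\to C$ to a discrete ring, $C\in\U(A,C)$ is pseudocoherent.
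\end{corollary}

\begin{proof} Only the last assertion is new. By Observation~\ref{obs:disc}, $C=j^\ast C=\Delta_A\odot_AC$, and base change preserves cells and connectivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}] Consider the functor $N\mapsto\Delta_A\odot_AN$ from abstract $A^e$-modules to $\U(A,A)$. It does not change the underlying complex, and it takes $A^e$ to the cell $A\odot A$. By Theorem~\ref{thm:main}, it suffices to see that a connective $N$ is $n$-pseudocoherent if and only if its image is.

One direction is clear. For the other, suppose that $N$ lies in degrees $\geq k$, where $k\leq n$. By (P2), $H_k(N)$ is generated by a map $V\to H_k(N)$. The target is discrete, so this map factors over some $\Z^r$ with $r$ finite. We get a map $(A^e)^r[k]\to N$ whose cone lies in degrees $\geq k+1$. The image of the cone is $n$-pseudocoherent by (P1), and we conclude by descending induction on $k$.
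\end{proof}

\section{Lecture III: Metrizable rings}

We now turn to Theorem~\ref{thm:comm}. We identify a metrizable ring or module with the associated condensed object; this is fully faithful by \cite[Proposition 1.7]{Sch}.

\begin{proposition}\label{prop:metr} A metrizable ring $A$ has integration if and only if it is complete and the open left ideals form a neighborhood basis of $0$.
\end{proposition}

\begin{proof} If the condition holds, $A$ is a limit of discrete left $A$-modules, and Observation~\ref{obs:disc} applies. Conversely, let $A$ have integration. A null sequence $(b_n)$ defines a map $\Z^\N\to A$, as $A$ is solid. This extends to a continuous $A$-linear map $\phi:A^\N\to A$ taking the $n$-th basis vector to $b_n$. In particular $\sum b_n$ converges, so $A$ is complete.

Let $(U_k)$ be a decreasing neighborhood basis of $0$, and suppose that a neighborhood $U$ contains no open left ideal. For each $k$ there is then a finite sum $\sum_ja_{kj}b_{kj}\notin U$ with $b_{kj}\in U_k$. List all $b_{kj}$ as one null sequence. The vectors $(a_{kj})_j$, supported in the $k$-th block, tend to $0$ in $A^\N$. Their images under $\phi$ stay outside $U$, a contradiction.
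\end{proof}

From here on, all rings are commutative. We need some facts on ring epimorphisms, which are proved in the appendix to this lecture.

\begin{definition} A \emph{model} of an abstract ring $A$ is a finitely generated subring $B\subset A$ such that $(A/B)_{\fr q\cap B}=0$ for all $\fr q\in\Spec A$.
\end{definition}

\begin{proposition}\label{prop:epi} The inclusion of a model is a flat epimorphism. For an abstract ring $A$, the following are equivalent.
\begin{enumerate}
\item[{\rm (i)}] $A\otimes_\Z A$ is noetherian.
\item[{\rm (ii)}] $A$ receives an epimorphism from a finitely generated ring and has finitely many minimal primes.
\item[{\rm (iii)}] $A$ has a model.
\item[{\rm (iv)}] $A$ receives a flat epimorphism from a finitely generated ring.
\end{enumerate}
They hold if $A$ is $2$-pseudocoherent over $A\otimes^L_\Z A$.
\end{proposition}

\begin{lemma}\label{lem:lift} Let $A\to\overline A$ be a surjection, where $A$ has a model. Every model $\overline B$ of $\overline A$ is the image of a model $B$ of $A$ with $A\otimes_B\overline B=\overline A$.
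\end{lemma}

Proposition~\ref{prop:epi} shows that (ii) and (iii) of Theorem~\ref{thm:comm} are equivalent. To prove that they imply (i), we use two further lemmas. Recall that towers of surjections of condensed abelian groups have no $\varprojlim^1$, as one sees on extremally disconnected sets.

\begin{lemma}\label{lem:tower} Let $B=\varprojlim B_m$ and $N=\varprojlim N_m$ be limits of towers of surjections, where $B_m$ is a discrete noetherian ring and $N_m$ a finite $B_m$-module. There are compatible resolutions $F_m\to N_m$ by finite free $B_m$-modules whose transition maps are, in each degree, the standard projections $B_{m+1}^{r'}\to B_m^r$. In particular, $\varprojlim F_m$ is a resolution of $N$ by products of copies of $B$.
\end{lemma}

\begin{proof} For each $m$, lift finitely many generators of $\ker(N_m\to N_{m-1})$ to $N$, where the tower is extended by $0$ at the bottom. This gives compatible surjections $B_m^{r_m}\to N_m$. The kernel of $B_{m+1}^{r_{m+1}}\to B_m^{r_m}$ surjects onto that of $N_{m+1}\to N_m$. By the snake lemma, the syzygies again form a tower of surjections, and we repeat.
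\end{proof}

\begin{lemma}\label{lem:crit} Let $A=\varprojlim A_n$ be the limit of a tower of surjections of discrete rings, and let $R\to A$ be a map from a solid ring. Assume that $L_R$ preserves connective products, and that for each $n$ the map $A=GL_R(R)\to GL_R(A_n)$ identifies its target with the quotient $A_n$. Then $A_\sq$ is analytic.
\end{lemma}

\begin{proof} As $A$ is the fibre of a map $\prod A_n\to\prod A_n$, we have $L_R(A)=R\varprojlim L_R(A_n)$. Thus $L_R(R)\to L_R(A)$ is an isomorphism, and so is its left inverse, the action map $\Delta_A\odot_RA\to\Delta_A$. It follows that $L_A(M)=L_R(M)$ for $M\in\DS A$. Hence $L_A$ preserves connective products, and Proposition~\ref{prop:BE} and Theorem~\ref{thm:main} apply.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}, (iii)$\Rightarrow$(i)] We treat three cases of increasing generality.

\emph{Step 1: the ring $P=\varprojlim P_n$, where $P_n=\Z[x_1,\ldots,x_n]$ and $x_{n+1}\mapsto0$.} Let $R_d$ be the limit of the homogeneous parts of degree $d$ of the $P_n$. Put $R=\bigoplus_dR_d\subset P$ and $\Lambda_k=\varprojlim_n\bigwedge^k\Z^n$. All $R_d$ and $\Lambda_k$ are products of copies of $\Z$. Consider the Koszul resolutions of $P_n$ by the bimodules $P_n\otimes\bigwedge^k\Z^n\otimes P_n$. In each total weight, they form a tower of surjections of complexes of finite free groups. Take the limit in each weight, and then the sum over all weights. This gives a resolution of $R$ by the solid bimodules $R\otimes^L\Lambda_k\otimes^LR$. So $\Delta_P=\Delta_P\odot_RR\in\U(P,R)$ has an exhaustive increasing filtration whose graded pieces are the cells $(P_{\Lambda_k}\odot R)[k]$. By Proposition~\ref{prop:BE}, $L_R$ preserves connective products.

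Fix $n$, and let $\mathrm{Kos}_m$ be the Koszul complex of $x_{n+1},\ldots,x_m$ over $P_m$, which resolves $P_n$. The same weightwise limit over $m$ gives a resolution of $P_n$ by modules $R\otimes^L\Z^{J_k}$, where $J_k=\{n<i_1<\ldots<i_k\}$. The functor $GL_R$ takes it to the complex with terms $P^{J_k}$ whose differentials are the unique $P$-linear extensions. This complex is $\varprojlim_m\mathrm{Kos}_m$, which again resolves $P_n$. By Lemma~\ref{lem:crit}, $P_\sq$ is analytic.

\emph{Step 2: $B=\varprojlim B_n$, for a tower of surjections of finitely generated rings.} The ring $B_{n+1}$ is generated by lifts of generators of $B_n$ and finitely many elements of the kernel. So there are compatible surjections $P_{d_n}\to B_n$, with $d_n$ strictly increasing. By Lemma~\ref{lem:tower}, $B$ has a resolution by modules $P^J$. As $P^J\otimes^L_{P_\sq}P^I=P^{J\times I}$, we get
\[
B\otimes^L_{P_\sq}P_\sq[S]=B_\sq[S]\ .
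\]
For any complex $Y$ of $B$-modules that lies in $D(P_\sq)$, it follows that
\[
R\iHom_B(B_\sq[S],Y)=R\iHom_P(P_\sq[S],Y)=R\iHom_B(B[S],Y)\ .
\]
All $B_\sq[T]$ lie in $D(P_\sq)$. Hence $B_\sq$ is analytic, and $D(B_\sq)$ consists of the complexes of $B$-modules that lie in $D(P_\sq)$.

\emph{Step 3: the general case.} By Lemma~\ref{lem:lift}, choose models $B_n\subset A_n$ that form a tower of surjections, with $A_m\otimes_{B_m}B_n=A_n$ for $m\geq n$. Put $B=\varprojlim B_n$. We apply Lemma~\ref{lem:crit} to $B\to A$.

Each $A^I$ is a limit of discrete $B$-modules, so $G_B:\U(A)\to\DS B$ lands in $D(B_\sq)$. Therefore $L_B$ is the composite of $B_\sq$-completion and a functor $\beta:D(B_\sq)\to\U(A)$ that preserves colimits and sends $B^I$ to $A^I$. Both preserve connective products, by Corollary~\ref{cor:an} and Lemma~\ref{lem:prod}.

Apply Lemma~\ref{lem:tower} to the constant tower $N_m=B_n$, $m\geq n$. On maps between products of copies of $B$, the functor $\beta$ is given by $A$-linear extension. As $A_m$ is flat over $B_m$, we obtain
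\[
G\beta(B_n)=\varprojlim_mA_m\otimes_{B_m}F_m=R\varprojlim_mA_m\otimes_{B_m}B_n=A_n\ ,
\]
as a quotient of $G\beta(B)=A$. Finally, the flat module $A_n$ is a filtered colimit of finite free $B_n$-modules. So $G\beta(B_n)\to G\beta(A_n)$ is the map $A_n\to A_n\otimes_{B_n}A_n$, which is an isomorphism.
\end{proof}

In the converse direction, the difficulty is that we do not yet know that analyticity passes to discrete quotients. We get around this by working near one prime at a time.

\begin{proof}[Proof of Theorem~\ref{thm:comm}, (i)$\Rightarrow$(ii)] By Proposition~\ref{prop:metr}, $A=\varprojlim A/\fr i_m$ for a decreasing sequence of open ideals. Fix an open ideal $\fr i$; we may assume that $\fr i_m\subset\fr i$ for all $m$. We verify condition (ii) of Proposition~\ref{prop:epi} for $\overline A=A/\fr i$.

For a discrete $A$-algebra $C$, the category $\U(A,C)$ is that of $A\otimes^L_\Z C$-modules in $D(A_\sq)$. Let $\fr d_C=\ker(A\otimes_\Z C\to C)$. Corollary~\ref{cor:an}, (P1) and (P2) give a surjection
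\[
A^J\otimes_\Z C\to\fr d_C\ .
\]
Take $C=\overline A$. By Observation~\ref{obs:disc}, the kernel of $\overline A\otimes_\Z\overline A\to\overline A$ is finitely generated, hence generated by finitely many elements $a\otimes1-1\otimes a$. Lifting these $a$, we get a finitely generated discrete ring $B$ with a map $B\to A$ such that $B\to\overline A$ is an epimorphism.

\medskip\noindent{\bf Claim.} For each prime $\fr n\supset\fr i$ of $A$, there is some $s\notin\fr n$ such that $\fr n\overline A[\frac1s]$ is finitely generated.
\medskip

Granting this, the subsets $V(\fr n)\cap D(s)$ are constructible and cover $\Spec\overline A$. Finitely many of them cover, by compactness of the constructible topology. So $\overline A$ has finitely many minimal primes, as required.

To prove the claim, let $\fr b\subset B$ be the preimage of $\fr n$. Epimorphisms induce isomorphisms on residue fields, so $k=\kappa(\fr n)$ equals $\kappa(\fr b)$. The surjection $A\otimes_\Z k\to A\otimes_Bk=(A/\fr bA)_{\fr b}$ maps $\fr d_k$ onto $(\fr n/\fr bA)_{\fr b}$. Hence there is a map $A^J\to(\fr n/\fr bA)_{\fr b}$ that becomes surjective after localizing at $\fr b$. As $A^J$ is compact projective among complete modules, we can clear denominators and lift this map to $\fr n$. After adjoining generators of $\fr b$, we get a map $A^J\to\fr n$ whose image $\fr v$ satisfies
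\[
(\fr n/\fr v)_{\fr b}=0\ .
\]
Here images and quotients are formed in condensed modules.

Next we show that $s\fr i_m\subset\fr v$ for some $m$ and some $s\in B\setminus\fr b$. As $B$ is countable, there are $s_m\in B\setminus\fr b$ such that each element of $B\setminus\fr b$ divides almost all $s_m$. If the assertion fails, then for each $m$ there is a map $f_m:V_m\to\fr i_m$ such that $s_mf_m$ does not land in $\fr v$. The sum of the $f_m$ is a well-defined map $\prod_mV_m\to\fr n=\varprojlim\fr n/\fr i_m$. Its source is compact in solid abelian groups, so its composite with $\fr n\to\fr n/\fr v$ is killed by an element of $B\setminus\fr b$. It is then killed by almost all $s_m$, a contradiction.

It follows that $E=(A/\fr v)[\frac1s]$ is a quotient of $(A/\fr i_m)[\frac1s]$. By Observation~\ref{obs:disc}, the image of $\fr v$ in $A/\fr i_m$ is a finitely generated ideal. In particular $E$ is discrete, and the claim follows if $E$ is noetherian.

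Put $\Gamma=E\otimes_\Z^LE$. By Corollary~\ref{cor:an}, $E$ is pseudocoherent over $A\otimes^L_\Z E$ in $D(A_\sq)$. Base change along $A\to E$ shows that $X=E\otimes^L_{A_\sq}E$ is pseudocoherent over $\Gamma$ in $D(A_\sq)$. The sequence $0\to\fr v[\frac1s]\to A[\frac1s]\to E\to0$ gives
\[
H_0(X)=E\ ,\qquad H_1(X)=H_0(\fr v\otimes^L_{A_\sq}E)\ .
\]
As $\fr v$ is a quotient of $A^J$, the module $H_1(X)$ is generated by a map from $\Z^J$. The cone of the multiplication $X\to E$ lies in degrees $\geq2$ and has $H_2=H_1(X)$. By (P2) and (P1), $E$ is $2$-pseudocoherent over $\Gamma$ in $D(A_\sq)$. Both $E$ and $\Gamma$ have discrete homology, so the induction in the proof of Theorem~\ref{thm:disc} shows that $E$ is $2$-pseudocoherent as an abstract $\Gamma$-module. By Proposition~\ref{prop:epi}, $E$ is noetherian.
\end{proof}

\section*{Appendix to Lecture III: Epimorphisms of commutative rings}

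We prove Proposition~\ref{prop:epi} and Lemma~\ref{lem:lift}. This material is close to the work of Ferrand \cite{Ferrand} and Lazard \cite{Lazard}, and we claim no novelty for it. For fields, the equivalence of (i) and (iv) is a theorem of V\'amos \cite{Vamos}.

We use the basic properties of an epimorphism $B\to A$, cf.~\cite[Tag 04VM]{Stacks}. One has $A\otimes_BM=M$ for all $A$-modules $M$. Each fibre $A\otimes_B\kappa(\fr b)$ is $\kappa(\fr b)$ or $0$. If the map is faithfully flat, it is an isomorphism.

For a subring $B\subset A$, let $U_B$ be the set of $\fr q\in\Spec A$ such that for each $a\in A$ there is some $u\in B\setminus\fr q$ with $ua\in B$. This set increases with $B$, and a finitely generated $B$ is a model exactly when $U_B=\Spec A$. For $\fr q\in U_B$ and $\fr b=\fr q\cap B$, we have $B_{\fr b}=A_{\fr b}=A_{\fr q}$. Checking locally on $\Spec A$, we see that the inclusion of a model is a flat epimorphism.

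\begin{lemma}\label{lem:idem} Let $P\subset A$ be a finitely generated subring whose inclusion is an epimorphism, and let $\widetilde P$ be its integral closure in $A$. Let $\fr q\in\Spec A$, $\fr p=\fr q\cap P$, and let $\widehat P$ be the completion of $P_{\fr p}$. There is an idempotent $\epsilon\in\widetilde P\otimes_P\widehat P$ such that $\fr q\in U_B$ whenever $P\subset B\subset A$ and $\epsilon\in B\otimes_P\widehat P$.
\end{lemma}

\begin{proof} The map $P_{\fr p}/\fr p^n\to A_{\fr p}/\fr p^n$ is bijective for $n=1$, hence surjective for all $n$. The kernels have finite length, so $\widehat A=\varprojlim A_{\fr p}/\fr p^n$ is a quotient $\widehat P/\fr a$. Put $A'=A\otimes_P\widehat P$. Then $A'/\fr aA'=A\otimes_P\widehat A=\widehat A$. As $\fr a$ is finitely generated, $A'/\fr a^2A'$ is noetherian and local. Moreover $\fr aA'\subset\fr p^nA'$ for all $n$, since $A'/\fr p^n=A_{\fr p}/\fr p^n$. Krull's intersection theorem gives $\fr aA'=\fr a^2A'$. So $\fr aA'=(1-\epsilon)A'$ for an idempotent $\epsilon$, and $\epsilon A'=\widehat A$.

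The map $P\to\widehat P$ is regular, hence a filtered colimit of smooth maps by Popescu's theorem, and integral closure commutes with smooth base change \cite[Tags 07GC, 03GG]{Stacks}. Thus $\epsilon\in\widetilde P\otimes_P\widehat P$.

Suppose that $\epsilon\in B'=B\otimes_P\widehat P$. As $\widehat P$ surjects onto $\widehat A$, we have $\epsilon B'=\epsilon A'=\widehat A$. So $\widehat A$ is flat over $B$ and $(A/B)\otimes_B\widehat A=0$. The closed point of $\Spec\widehat A$ lies over $\fr q$, so $(A/B)_{\fr q\cap B}=0$ by faithful flatness.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:epi}] Assume (i). Then $A$ is noetherian and the kernel of $A\otimes_\Z A\to A$ is generated by finitely many $a\otimes1-1\otimes a$. This gives (ii).

Assume (ii), and take $P$ as in Lemma~\ref{lem:idem}. The ring $\widetilde P_{\mathrm{red}}$ embeds in the product of the normalizations of $P/(\fr q\cap P)$, over the minimal primes $\fr q$ of $A$. So it is finite over $P$. Choose a finite $P$-algebra $B\subset\widetilde P$ surjecting onto $\widetilde P_{\mathrm{red}}$. Idempotents lift uniquely modulo nil ideals, so each $\epsilon$ of Lemma~\ref{lem:idem} lies in $B\otimes_P\widehat P$. Hence $B$ is a model.

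We have seen that (iii) implies (iv). If $B\to A$ is a flat epimorphism, each ideal $\fr c\subset A$ is generated by its preimage $\fr b$, because $A\otimes_BB/\fr b$ injects into $A\otimes_BA/\fr c=A/\fr c$. Applying this to $B\otimes_\Z B\to A\otimes_\Z A$ shows that (iv) implies (i).

Finally, let $A$ be $2$-pseudocoherent over $A^e$. The kernel of $A\otimes_\Z A\to A$ is finitely generated, so there is some $P$ as in Lemma~\ref{lem:idem}. By that lemma, the sets $U_B$ for finitely generated $B\supset P$ form a directed cover of $\Spec A$. In particular, all $A_{\fr q}$ are noetherian. By quasicompactness, it suffices to show that each such $U_B$ is open.

Write $B$ as a quotient of a polynomial ring $Q$. Then $A\otimes^L_QA$ is a finite Koszul complex over $A^e$, with $H_0=A$. Apply (P1) and (P2) to the cone of $A\otimes^L_QA\to A$. This shows that $\Tor_1^Q(A,A)$ is finitely generated over $A\otimes_QA=A$, and so is its quotient $T=\Tor_1^B(A,A)$. Clearly $T_{\fr q}=0$ for $\fr q\in U_B$. Conversely, let $T_{\fr q}=0$ and $\fr b=\fr q\cap B$. As $H_0(A\otimes^L_BA)=A$ and $\kappa(\fr b)=\kappa(\fr q)$, we have
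\[
\Tor_1^B(A,\kappa(\fr b))=T\otimes_A\kappa(\fr q)=0\ .
\]
By the local criterion for flatness, the epimorphism $B_{\fr b}\to A_{\fr q}$ is faithfully flat, hence an isomorphism. Then $A_{\fr b}=A\otimes_BA_{\fr q}=A_{\fr q}=B_{\fr b}$, so $\fr q\in U_B$. Thus $U_B$ is the complement of the support of $T$, and is open.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}] Let $\fr c$ be the kernel of $A\to\overline A$, which is finitely generated. Let $\widetilde B\subset A$ be the preimage of $\overline B$, and let $B^0$ be a model of $A$. For $a\in A$ and $\fr q\in\Spec A$, there is some $u\in\widetilde B\setminus\fr q$ with $ua\in\widetilde B$: take $u\in\fr c$ if $\fr c\not\subset\fr q$, and lift from $\overline B$ otherwise. For fixed $a$, finitely many $u$ suffice for all $\fr q$.

Let $B\subset\widetilde B$ be generated by these $u$ and $ua$, for $a$ in a finite set of generators of $B^0$, together with generators of $\fr c$ and lifts of generators of $\overline B$. Then $B$ surjects onto $\overline B$ and $A\otimes_B\overline B=\overline A$. The subring $B^1$ generated by $B$ and $B^0$ is a model. For $\fr b=\fr q\cap B$, we have $B^1_{\fr b}=B_{\fr b}$ by construction. This ring is local, so it equals $B^1_{\fr q\cap B^1}$. Hence $A_{\fr b}=B_{\fr b}$, and $B$ is a model.
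\end{proof}

\section{Lecture IV: Compact supports}

It remains to prove Theorem~\ref{thm:shriek}. Keep the towers $B_n\subset A_n$ from Step 3 above, and put $B=\varprojlim B_n$. We first deal with the obstruction.

\begin{observation}\label{obs:no} If the transcendence degrees are unbounded, then $j^\ast$ does not preserve products, and so it has no left adjoint.

To see this, let $t\in A$. Each $Y\in D(A_\sq)$ lies in $D(\Z[t]_\sq)$, as the generators $A^I$ are limits of discrete modules. Thus $R\iHom_{\Z[t]}(\Z((t^{-1})),Y)=0$ by \cite[Observation 8.8]{Sch}. So $j^\ast$ kills $M\otimes^L_{\Z[t]}\Z((t^{-1}))$ for all $M\in\DS A$.

For each $d$, choose a residue field $k_d$ of an open prime and $t_1,\ldots,t_d\in A$ that are algebraically independent in $k_d$ over its prime field $\mathbb F$. Put
\[
M_d=k_d\otimes^L_{\Z[t_1,\ldots,t_d]}\bigotimes_{i=1}^d\Z((t_i^{-1}))/\Z[t_i]\ .
\]
The second factor is a product of copies of $\Z$, and $k_d$ is flat over $\mathbb F[t_1,\ldots,t_d]$, so $M_d$ lies in degree $0$. By the previous paragraph, $j^\ast M_d=k_d[d]$. Now $\bigoplus_dM_d[-d]\to\prod_dM_d[-d]$ is an isomorphism. If $j^\ast$ preserved products, then $\bigoplus_dk_d\to\prod_dk_d$ would be an isomorphism too, which it is not.
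\end{observation}

Assume from now on that all transcendence degrees are at most $d$. Put $e=d+1$ and $Q=\Z[T_1,\ldots,T_e]$.

\begin{lemma}\label{lem:noether} There is a map $Q\to B$ making every $B_n$ a finite $Q$-module.
\end{lemma}

\begin{proof} Starting from the zero ring, it suffices to lift a finite map $Q\to B_{n-1}$ to a finite map $Q\to B_n$. Choose any lifts $t_i\in B_n$ of the images of the $T_i$. Lifting integral equations for generators, we find $y_1,\ldots,y_r\in\ker(B_n\to B_{n-1})$ such that $B_n$ is finite over its subring $\Z[t_1,\ldots,t_e,y_1,\ldots,y_r]$. We show that $r$ can be lowered if it is positive.

Let $\fr a$ be the kernel of the map $Q[Y]\to B_n\subset A_n$ with $T_i\mapsto t_i$ and $Y\mapsto y_r$. Each minimal prime of $\fr a$ is contracted from $A_n$, so its residue field has transcendence degree at most $d$. Thus $\fr a$ has height at least $2$. For an ideal of $R[X]$, with $R$ noetherian, the ideal of leading coefficients has at least the same height \cite[Chapter III, \S3]{Lam}. Applying this $e+1$ times, we reach the unit ideal of $\Z$. So $\fr a$ contains a polynomial with leading coefficient $1$ for the lexicographic order $T_1>\ldots>T_e>Y$. For large $N$, Nagata's substitution $t_i'=t_i-y_r^{N^{e+1-i}}$ makes $y_r$, and hence each $t_i$, integral over $\Z[t_1',\ldots,t_e']$. The $t_i'$ are again lifts, and $y_r$ is no longer needed.
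\end{proof}

By the argument of Step 2 with $Q$ in place of $P$, the category $D(B_\sq)$ consists of the complexes of $B$-modules that lie in $D(Q_\sq)$. Let $K_Q=j_!Q\to Q$ be given by \cite[Theorem 8.1]{Sch} for $Q$. Passing to right adjoints in its projection formula shows that $Q_\sq$-completion on $\DS Q$ is $R\iHom_Q(K_Q,-)$. We need a similar object for the passage from $B$ to $A$.

\begin{lemma}\label{lem:dual} There is a compact object $K'\in D(B_\sq)$ with a map $K'\to B$ such that, for every $n$, the map $B_n\to R\iHom_B(K',B_n)$ is isomorphic to the inclusion $B_n\subset A_n$.
\end{lemma}

\begin{proof} The noetherian ring $A_n$ embeds in a finite product of its local rings, so it is countable. Choose $a_0=1,a_1,\ldots\in A$ whose images generate each $A_n$ over $B_n$. This gives compatible exact sequences
\[
0\to Z_n\to F_n=\bigoplus_\N B_n\to A_n\to0\ .
\]
By flatness, $Z_{n+1}\otimes_{B_{n+1}}B_n=Z_n$. Countably presented flat modules have projective dimension at most $1$ \cite{Jensen}, so $Z_n$ is projective. It is countable, so there are compatible surjections $F_n\to Z_n$. The induced maps $F_{n+1}\to F_n\times_{Z_n}Z_{n+1}$ are surjective, so we can inductively choose compatible sections. Thus the tower $(Z_n)$ is a retract of $(F_n)$.

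Consequently $Z^\ast=\varprojlim\iHom_{B_n}(Z_n,B_n)$ is a retract of $F^\ast=\varprojlim\iHom_{B_n}(F_n,B_n)=B^\N$. The evaluation map $F_n\to R\iHom_B(F^\ast,B_n)=R\iHom(\Z^\N,B_n)$ is an isomorphism, and hence so is $Z_n\to R\iHom_B(Z^\ast,B_n)$. Let $K'=\fib(F^\ast\to Z^\ast)$, for the map dual to the inclusions $Z_n\subset F_n$, and map it to $B$ by the zeroth coordinate. Then $R\iHom_B(K',B_n)=\cone(Z_n\to F_n)=A_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shriek}] By Observation~\ref{obs:no}, only the bounded case is left. Consider the endofunctor
\[
H=R\iHom_B(K',R\iHom_Q(K_Q,-))
\]
of $\DS B$, with its transformation $\theta:\mathrm{id}\to H$. It preserves limits. It also preserves colimits: the inner functor does and lands in $D(B_\sq)$, and there $R\iHom_B(B^\N,-)=R\iHom(\Z^\N,-)$ preserves colimits.

As $B_n$ is finite over $Q$, the $Q_\sq$-completion of $B_n\otimes^L\Z^I$ is $B_n^I$. So Lemma~\ref{lem:dual} gives $H(B_n\otimes^L\Z^I)=A_n^I$. Writing $A_n$ as a filtered colimit of finite free $B_n$-modules, we deduce
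\[
H(A_n\otimes^L\Z^I)=A_n\otimes_{B_n}A_n^I=A_n^I\ .
\]
Hence $\theta$ is an isomorphism on $A_n$, and $H$ inverts $A_n\otimes^L\Z^I\to A_n^I$. By Lemma~\ref{lem:prod}, we have $A\otimes^L\Z^I=R\varprojlim A_n\otimes^L\Z^I$. In the limit, $\theta$ is an isomorphism on $A^I$, and $H$ inverts $A\otimes^L\Z^I\to A^I$.

On $\DS A$, the functor $H$ lifts to $R\iHom_A(K,-)$, where $K=A\otimes^L_BK'\otimes^L_QK_Q$. We have shown that the natural maps
\[
H(M)\to H(j_\ast j^\ast M)\leftarrow j_\ast j^\ast M
\]
are isomorphisms on the generators $M=A\otimes^L\Z^I$, where $j_\ast$ is the inclusion of $D(A_\sq)$. All three functors preserve colimits, so $j_\ast j^\ast=R\iHom_A(K,-)$.

Put $j_!N=j_\ast N\otimes^L_AK$. Then
\[
\Hom(j_!N,M)=\Hom(j_\ast N,j_\ast j^\ast M)=\Hom(N,j^\ast M)\ ,
\]
so $j_!$ is left adjoint to $j^\ast$. It is fully faithful because $j_\ast$ is. Finally, $j_!j^\ast$ and $-\otimes^L_AK$ are both left adjoint to $j_\ast j^\ast$, and $K=j_!A$. This is the projection formula.
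\end{proof}

\begin{thebibliography}{99}
\bibitem{And} G.~Andreychev, \emph{Pseudocoherent and perfect complexes and vector bundles on analytic adic spaces}, arXiv:2105.12591.
\bibitem{BLH} J.~Bergfalk and C.~Lambie-Hanson, \emph{Infinitary combinatorics in condensed mathematics and strong homology}, arXiv:2412.19605.
\bibitem{BE} R.~Bieri and B.~Eckmann, \emph{Finiteness properties of duality groups}, Comment. Math. Helv. \textbf{49} (1974), 74--83.
\bibitem{Ferrand} D.~Ferrand, \emph{Monomorphismes de sch\'emas noeth\'eriens}, S\'eminaire Samuel, Alg\`ebre commutative \textbf{2} (1967--1968), expos\'e 7.
\bibitem{Jensen} C.~U.~Jensen, \emph{On homological dimensions of rings with countably generated ideals}, Math. Scand. \textbf{18} (1966), 97--105.
\bibitem{Kim} H.~Kim, \emph{Algebraic $\mathbb A^1$-invariance of K-theory for affinoid Tate adic spaces of good reduction}, arXiv:2611.05111.
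\bibitem{Lam} T.~Y.~Lam, \emph{Serre's problem on projective modules}, Springer, 2006.
\bibitem{Lazard} D.~Lazard, \emph{Autour de la platitude}, Bull. Soc. Math. France \textbf{97} (1969), 81--128.
\bibitem{HA} J.~Lurie, \emph{Higher Algebra}, 2017.
\bibitem{MA} S.~Marlasca Aparicio, \emph{Ultrasolid homotopical algebra}, arXiv:2406.04063.
\bibitem{Sch} P.~Scholze, \emph{Lectures on Condensed Mathematics}, arXiv:2605.03658.
\bibitem{Specker} E.~Specker, \emph{Additive Gruppen von Folgen ganzer Zahlen}, Portugaliae Math. \textbf{9} (1950), 131--140.
\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.
\bibitem{Stallings} J.~Stallings, \emph{A finitely presented group whose 3-dimensional integral homology is not finitely generated}, Amer. J. Math. \textbf{85} (1963), 541--543.
\bibitem{Tang} J.~Tang, \emph{Profinite and solid cohomology}, arXiv:2410.08933.
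\bibitem{Vamos} P.~V\'amos, \emph{On the minimal prime ideals of a tensor product of two fields}, Math. Proc. Cambridge Philos. Soc. \textbf{84} (1978), 25--35.
\end{thebibliography}

\end{document}
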